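\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Clinch}{\mathtt{Clinch}}
\newcommand{\Pat}[1]{\mathsf{P}_{#1}}

\title{Obviously Strategyproof Deferred Acceptance\\ with Arbitrary Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when deferred acceptance (DA) is obviously strategyproof (OSP) in markets with arbitrary capacities and arbitrary numbers of applicants and positions. Thomas (2021) answered this question for balanced one-to-one markets. We show that DA is OSP exactly when the market contains no \emph{deadlock}, a combinatorial obstruction that we define. If all capacities are at most $Q$, it is enough to test sets of at most $4Q$ applicants, and $4Q$ is optimal for every $Q$. Hence each capacity bound has a finite list of forbidden submarkets. No such list covers all capacities, and deciding whether DA is OSP is coNP-complete in general.
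\end{abstract}

\section{Introduction}

A mechanism is obviously strategyproof (OSP) if, whenever an agent acts, her worst outcome from telling the truth is at least as good as her best outcome from deviating~\cite{Li}. An agent can recognize that such a mechanism is safe without reasoning case by case about what the others do. Deferred acceptance (DA)~\cite{GS} is strategyproof for applicants, but whether it has an OSP implementation depends on the priorities of the positions.

Ashlagi and Gonczarowski~\cite{AG} showed that acyclic priorities admit an OSP implementation and that some priorities do not. Thomas~\cite{Thomas} completed the classification for $n$ applicants and $n$ positions with one seat each. In that setting the OSP priorities are the \emph{limited cyclic} ones, and every failure is visible on at most four applicants.

Schools and hospitals, however, have many seats, and the two sides of a market are rarely equal in size. This paper asks: \emph{for which priorities and capacities is deferred acceptance obviously strategyproof?}

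A natural guess is to take the one-to-one obstructions and use extra applicants to fill the spare seats, as Ergin~\cite{Ergin} does for efficiency. This gives the four patterns of Figure~\ref{fig:patterns}. The guess is wrong. Consider three positions with two seats each:
\begin{align*}
x&:\quad a\succ a'\succ b\succ c\succ c'\\
y,z&:\quad c\succ c'\succ a\succ a'\succ b.
\end{align*}
This market contains none of the four patterns. Suppose we know that $c$ and $c'$ like $x$ best, and that each of $a,a',b$ likes $y$ or $z$ best. Each applicant may get her favorite. But if $a,a',b$ all choose $y$, then $b$ is rejected, and a chain of proposals alternating between $x$ and $y$ can displace $c'$, $a'$, $c$ and $a$ in turn. The same holds for $z$. Nobody can be promised her favorite, and it turns out that nobody can be asked a further question in an OSP manner. We call such a state of knowledge a \emph{deadlock} (Definition~\ref{def:deadlock}).

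Deadlocks are the only obstruction. When there is none, DA is implemented by a mechanism $\Clinch$, which repeatedly lets an applicant finish if her outcome no longer depends on the others.

\begin{maintheorem}
Consider any market in which every capacity is at most $Q$, and in which applicants may declare positions unacceptable. The following are equivalent:
\begin{enumerate}
\item Deferred acceptance is OSP implementable.
\item The market has no deadlock.
\item The mechanism $\Clinch$ never stalls, and is an OSP implementation of deferred acceptance.
\item Deferred acceptance is OSP implementable on every restriction of the market to at most $4Q$ applicants.
\end{enumerate}
If there are at least as many seats as applicants, these are also equivalent to:
\begin{enumerate}
\item[5.] Deferred acceptance is OSP implementable when applicants must rank every position.
\end{enumerate}
For every $Q\ge1$, the number $4Q$ cannot be lowered.
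\end{maintheorem}

The setting of~\cite{Thomas} is item 5 with $Q=1$ and equally many applicants and positions.

\begin{figure}[t]
\centering
\begin{tabular}{cccc}
$\begin{array}{c|ccc}x&a&b&c\\ y&c&b&a\end{array}$\quad&
$\begin{array}{c|ccc}x&a&b&c\\ y&a&b&c\\ z&c&a&\end{array}$\quad&
$\begin{array}{c|ccc}x&a&b&c\\ y&b&c&a\\ z&c&a&b\end{array}$\quad&
$\begin{array}{c|ccc}v&b&a&\\ u&a&c&b\\ w&b&d&c\\ x&b&d&\end{array}$\\[7mm]
$\Pat1$&$\Pat2$&$\Pat3$&$\Pat4$
\end{tabular}
\caption{A market \emph{contains} a pattern if distinct positions rank distinct applicants in the relative orders shown, and each of these positions $p$ has a set of $q_p-1$ \emph{fillers}, where $q_p$ is its capacity. The fillers of $p$ must be ranked above the second applicant shown in row $p$. The sets of fillers are pairwise disjoint and exclude the named applicants.}
\label{fig:patterns}
\end{figure}

In several cases the classification is fully explicit. Call priorities \emph{banded} if the applicants can be enumerated $p_1,p_2,\dots$ so that:
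\begin{enumerate}
\item[(i)] every position ranks $p_i$ above $p_j$ whenever $j\ge i+2$;
\item[(ii)] if $X_i$ denotes the set of positions that rank $p_{i+1}$ above $p_i$, then $X_i$ and $X_{i+1}$ are both singletons whenever both are nonempty.
\end{enumerate}
By (i), $X_i\cap X_{i+1}=\emptyset$. Call the priorities \emph{alternating} if in addition $X_i=X_{i+2}$ whenever $X_i,X_{i+1},X_{i+2}$ are all nonempty. In a balanced market, these are the limited cyclic priorities of~\cite{Thomas}.

\begin{theorem}\label{thm:explicit}
\begin{enumerate}
\item[(a)] With two positions of any capacities, DA is OSP if and only if the market does not contain $\Pat1$.
\item[(b)] With unit capacities, DA is OSP if and only if the market contains none of $\Pat1,\dots,\Pat4$. For three positions this means that priorities are banded. For four or more it means that they are alternating.
\item[(c)] Banded priorities of three positions, and alternating priorities of any number of positions, are OSP under all capacities.
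\item[(d)] If the priorities and capacities are acyclic in the sense of Ergin, then DA is OSP.
\end{enumerate}
\end{theorem}

For general capacities, no efficiently checkable description exists unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Deciding whether DA is OSP in a given market is coNP-complete. Moreover, for every $k\ge1$ there is a market with capacities at most $23k+17$ which is not OSP, although every restriction to at most $k$ positions is OSP.
\end{theorem}

\subsection{Intuition and layout of the proof}

An applicant can safely be asked whether she wants something that is guaranteed to her. We show that when no question of this kind remains, all the relevant information is a set of possible first choices for each applicant. This turns a question about game trees into a question about rejection chains (Section~\ref{sec:positive} and Appendix~\ref{sec:key}).

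The main work is the bound $4Q$. Each pattern in Figure~\ref{fig:patterns} gives a deadlock on at most $4Q$ applicants, so we may assume that none occurs. With more than $4Q$ applicants, fillers are plentiful, and the absence of patterns forces the priority orders nearly to agree at the bottom. The lowest applicant can then start only very limited rejection chains. We show that she can be removed from any deadlock, possibly after a small repair (Appendix~\ref{sec:proofs}). Theorems~\ref{thm:explicit} and~\ref{thm:hard} are proved in Appendix~\ref{sec:ext}.

\subsection{Discussion}

For each fixed $Q$, the Main Theorem yields a finite list of forbidden submarkets and a polynomial-time test (Corollary~\ref{cor:finite}). Theorem~\ref{thm:hard} shows that the dependence on $Q$ cannot be removed.

We determine the optimal number of \emph{applicants} in an obstruction, but not the optimal number of \emph{positions}. We show only that the latter is finite for each $Q$ and grows at least linearly. We also do not treat markets that have fewer seats than applicants and yet forbid incomplete lists.

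\subsection{Additional related work}

The closest work is~\cite{Thomas}. Its appendix considers unbalanced one-to-one markets with outside options. It gives an OSP example with three positions that is not limited cyclic, and indicates why limited cyclicity remains necessary with four or more positions. Theorem~\ref{thm:explicit}(b) settles every number of positions. Without fillers, $\Pat2$ and $\Pat3$ come from~\cite{AG,Thomas} and $\Pat4$ comes from~\cite{Thomas}. Lemmas~\ref{lem:triples} and~\ref{lem:banded} build on the three-applicant analysis and the intuition given in~\cite{Thomas}.

The one-to-one case of Theorem~\ref{thm:explicit}(d) is due to~\cite{AG}, who remark that their main results extend to many-to-one markets. Mandal~\cite{Mandal} rederives that case and gives a necessary condition for unit capacities. Troyan~\cite{Troyan} and Mandal and Roy~\cite{MR} study the corresponding question for top trading cycles.

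The clinch-or-pass format of $\Clinch$ is that of the millipede games of Pycia and Troyan~\cite{PT}; see also~\cite{BG}. Golowich and Li~\cite{GL} show that OSP mechanisms can be built greedily, and that a rule fails to be OSP exactly when some nontrivial product subdomain admits no obvious question. Deadlocks are a normal form for such subdomains in the case of DA. They also prove coNP-completeness for arbitrary rules given by Boolean circuits. In Theorem~\ref{thm:hard} the rule is always DA, and the input consists only of priorities and capacities.

\section{Preliminaries and prior results}

\subsection{Mechanisms and obvious strategyproofness}

Let $f$ be a rule mapping profiles of types to outcomes, and let $f_i$ be the assignment of agent $i$. A \emph{mechanism} is a finite tree in which each node carries a product set $T=\prod_iT_i$ of profiles, and the root carries all profiles. At an internal node, one agent $i$ reports which cell of a partition of $T_i$ contains her type. The mechanism \emph{implements} $f$ if $f$ is constant at each leaf. It is \emph{OSP} if, whenever $t$ and $t'$ lie in different cells at a node where $i$ acts,
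\[
f_i(t,t_{-i})\succeq_t f_i(t',t'_{-i})\qquad\text{for all }t_{-i},t'_{-i}\in T_{-i}.
\]
Using mechanisms of this form is without loss of generality~\cite{AG,GL}. Intersecting every node with a product subdomain preserves OSP; this is the pruning argument of~\cite{Li}.

\subsection{Matching mechanisms}

A \emph{market} has a set $N$ of $n$ applicants and a set of $m$ positions. Position $x$ has a capacity $q_x\ge1$ and a strict priority order $\succ_x$ on $N$. We say that $i$ is \emph{above} $j$ at $x$ if $i\succ_xj$. A \emph{restriction} deletes some applicants or positions and keeps the remaining capacities. We write $A+i$ and $A-i$ for adding and removing one element.

An applicant's type is a list of distinct positions, possibly empty. She prefers the listed positions in that order, then being unmatched, then the unlisted positions. A list is \emph{complete} if it contains every position.

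In DA, applicants propose down their lists. Position $x$ holds the $q_x$ highest applicants who have proposed to it and rejects the rest. The number that it holds never falls, and once it rejects $i$ it remains full of applicants above $i$. We use two classical facts.
\begin{itemize}
\item The proposals and rejections that occur do not depend on the order in which proposals are processed~\cite{MW}. Consequently, every rejection still occurs if we add applicants or append entries to lists. Also, whether an entry of $i$'s list rejects her does not depend on her later entries.
\item DA is strategyproof for the applicants~\cite{DF,Roth}.
\end{itemize}
Unless some applicants are said to enter later, all first choices are proposed together in a \emph{first round}, and the other proposals follow one at a time. A market is \emph{OSP} if DA has an OSP implementation on the domain of all lists.

Following~\cite{Ergin}, a market is \emph{cyclic} if there are distinct positions $x,y$ and distinct applicants with $a\succ_xb\succ_xc\succ_ya$, together with disjoint sets of $q_x-1$ further applicants above $b$ at $x$ and $q_y-1$ further applicants above $a$ at $y$. Otherwise it is \emph{acyclic}.

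\subsection{Prior results on OSP implementations of DA}

The main theorem of~\cite{Thomas} assumes $n=m$, unit capacities and complete lists. It states that DA is OSP if and only if priorities are limited cyclic, and if and only if they avoid seven priority sets with at most four applicants each. Our proofs do not rely on it.

\section{Proof that markets without deadlocks are OSP}\label{sec:positive}

\begin{definition}\label{def:deadlock}
A \emph{configuration} consists of a set $D\subseteq N$ and a nonempty set $A_i$ of positions for each $i\in D$. A \emph{scenario} is a profile in which each $i\in D$ has a list whose first entry is in $A_i$, and all other lists are empty. Applicant $i$ is \emph{pinned at $x$} if $A_i=\{x\}$, and is a \emph{floater} if $|A_i|\ge2$. For $x\in A_i$:
\begin{itemize}
\item $i$ is \emph{blocked} at $x$ if at least $q_x$ applicants pinned at $x$ are above her there;
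\item $i$ is \emph{exposed} at $x$ if, in some scenario, she lists $x$ first and $x$ rejects her.
\end{itemize}
The configuration is a \emph{deadlock} if nobody is blocked, there is a floater, and every floater is exposed at every position in her set.
\end{definition}

If nobody is blocked, at most $q_x$ applicants are pinned at each $x$. This gives an observation that we use repeatedly:
\begin{equation}\label{eq:floater}
\text{if nobody is blocked and some scenario has a rejection, then there is a floater.}
\end{equation}
Note also that a deadlock of a restriction is a deadlock of the whole market.

The mechanism $\Clinch$ maintains the product set $T$ of profiles consistent with the answers so far. Initially every applicant is \emph{unsettled}. Call $t\in T_i$ \emph{safe} if $i$'s assignment under $t$ is the same for all $t_{-i}\in T_{-i}$. In each step, the mechanism picks any unsettled applicant who has a safe type. If her type is safe, she reports it and becomes \emph{settled}. Otherwise she passes, and her safe types are removed from $T_i$. The mechanism \emph{stalls} if there are unsettled applicants but none has a safe type.

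\begin{theorem}\label{thm:construction}
If the market has no deadlock, then $\Clinch$ never stalls and is an OSP implementation of DA.
\end{theorem}

\begin{proof}
Let $f$ denote DA. If $t$ and $t'$ give different answers, at least one is safe. If $t$ is safe, strategyproofness gives $f_i(t,t_{-i})=f_i(t,t'_{-i})\succeq_tf_i(t',t'_{-i})$. If $t'$ is safe, it gives $f_i(t,t_{-i})\succeq_tf_i(t',t_{-i})=f_i(t',t'_{-i})$. So every step is OSP. Each step settles an applicant or shrinks $T$. It therefore suffices to construct a deadlock from a stall.

Let $U\ne\emptyset$ be the set of unsettled applicants at the stall. For $t\in T_i$, let $\beta_i(t)$ be the best assignment that $t$ receives against $T_{-i}$. For $i\in U$ this is a position, since $t$ is not safe. For settled $i$ it is her constant assignment. Let $D$ consist of $U$ and the settled applicants who are matched, and put $A_i=\{\beta_i(t):t\in T_i\}$.

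An applicant pinned at $x$ proposes to $x$ in every profile of $T$. If $x\in A_i$, some profile of $T$ matches $i$ to $x$. Hence nobody is blocked.

Next let $i\in U$ and $x\in A_i$. Choose $\pi\in T$ with $\beta_i(\pi_i)=x$ in which $i$ does not receive $x$, and write $\beta_j=\beta_j(\pi_j)$. Form $\pi^-$ by cutting the list of each $j\in U$ just after $\beta_j$. Against $T_{-j}$, the cut list receives $\beta_j$ when $\pi_j$ does, and is unmatched otherwise. It is thus not safe now, so it was never safe and was never removed. Therefore $\pi^-\in T$.

In the run on $\pi^-$, each $j\in D$ is rejected by all entries before $\beta_j$, proposes to $\beta_j$, and goes no further. Each $j\notin D$ is rejected everywhere. At the end, each position $y$ thus holds the best $q_y$ of the applicants with $\beta_j=y$, or all of them if there are fewer.

Let $\omega$ be the scenario obtained from $\pi$ by deleting the entries before $\beta_j$ for $j\in D$ and emptying the other lists. The state just described is the state after the first round of $\omega$. From this state, the runs on $\pi$ and $\omega$ continue identically. So $x$ rejects $i$ in $\omega$, and $i$ is exposed at $x$. All floaters lie in $U$, and one exists by~\eqref{eq:floater}. This is a deadlock.
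\end{proof}

\section{Proof of main theorem}

The rest of the argument consists of four results. The first is proved in Appendix~\ref{sec:key} and the others in Appendix~\ref{sec:proofs}.

\begin{theorem}\label{thm:notosp}
A market with a deadlock is not OSP. If the deadlock has $D=N$ and $\sum_xq_x\ge n$, then DA is not OSP even on complete lists.
\end{theorem}

\begin{theorem}\label{thm:local}
If a market with capacities at most $Q$ has a deadlock, then it has one with $|D|\le4Q$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $Q$, some market with all capacities equal to $Q$ has a deadlock, but has none with $|D|<4Q$.
\end{theorem}

\begin{theorem}\label{thm:full}
If a market with $\sum_xq_x\ge n$ has a deadlock, then it has one with $D=N$.
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{thm:construction} shows that (2) implies (3), which implies (1). Theorem~\ref{thm:notosp} shows that (1) implies (2). Applying this equivalence to restrictions, Theorem~\ref{thm:local} shows that (2) is equivalent to (4), and Theorem~\ref{thm:sharp} shows that $4Q$ is optimal. By pruning, (1) implies (5). When $\sum_xq_x\ge n$, Theorems~\ref{thm:full} and~\ref{thm:notosp} show that (5) implies (2).
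\end{proof}

\begin{corollary}\label{cor:finite}
For each $Q$, the OSP markets with capacities at most $Q$ are characterized by finitely many forbidden restrictions, and can be recognized in polynomial time.
\end{corollary}

\begin{proof}
Take a deadlock with $|D|\le4Q$. Keep every position at which someone is pinned. Group the other positions by their capacity, their order on $D$, and the set of floaters whose sets contain them. Keep $4Q$ positions from each group, or the whole group if it is smaller, and shrink the sets $A_i$ accordingly. Floaters remain floaters. At most $|D|$ positions receive proposals in a run, so each exposing scenario can be relabeled within groups to use only kept positions.

We obtain a deadlock in a restriction with at most $c(Q)$ positions, for some function $c$. To test a market, go through all sets of at most $4Q$ applicants. For each, keep at most $c(Q)$ positions with any given capacity and induced order, and search this bounded market for a deadlock.
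\end{proof}

\appendix

\section{Key technical lemma}\label{sec:key}

Fix a deadlock. Call an applicant \emph{live} if she is exposed somewhere. A live applicant is exposed at every position in her set. The other members of $D$ are pinned and are never rejected in any scenario. We use the following notation throughout:
\begin{itemize}
\item $K_x$ is the set of non-live applicants pinned at $x$, and $r_x=q_x-|K_x|$.
\item $R_x$ is the set of live applicants $i$ with $x\in A_i$.
\item Position $x$ is \emph{active} if $R_x\ne\emptyset$. In that case $b_x$ is the highest member of $R_x$ at $x$.
\end{itemize}

\begin{lemma}\label{lem:key}
In a deadlock, the following hold.
\begin{enumerate}
\item[(a)] If $x$ is active, then $K_x$ is above $R_x$ at $x$, and $r_x\ge1$. When $x$ rejects an applicant, it holds $r_x$ live applicants above her.
\item[(b)] When $x$ rejects $b_x$, none of these $r_x$ applicants has $x$ in her set. Each was rejected earlier by her first choice.
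\item[(c)] At least two positions are active, and at least three applicants are live.
\end{enumerate}
\end{lemma}

\begin{proof}
A member of $K_x$ below some $i\in R_x$ would be rejected whenever $i$ is. So $K_x$ is above $R_x$, and $|K_x|<q_x$ because nobody is blocked. The non-live applicants held by $x$ are exactly $K_x$. This proves (a), and (b) follows from the choice of $b_x$.

Some scenario has a rejection, so some $x$ receives more than $q_x$ first choices. Then $|R_x|\ge r_x+1\ge2$. Part (b) supplies a live applicant outside $R_x$, and hence a second active position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notosp}]
Consider the following subdomain. A live applicant $i$ may have any list beginning with an element of $A_i$. Each member of $K_x$ has one fixed list beginning with $x$. All other lists are empty. For the second statement, use complete lists only.

We claim that a type of a live applicant $i$ that begins with $x$ sometimes misses $x$ and sometimes receives it. For the first part, take a scenario exposing $i$ at $x$. The rejection survives if we change the later entries of $i$'s list, change the unused entries of the non-live applicants, and extend the other lists.

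For the second part, let every other live applicant who is not pinned at $x$ begin with a different position. Since $i$ is not blocked, she survives the first round. In the general domain, let these applicants list nothing further. With complete lists, let them rank $x$ last. A later proposal to $x$ then occurs only when all other positions are full. Since $n\le\sum_yq_y$, position $x$ then has a free seat. In both cases $i$ receives $x$, which proves the claim.

Suppose an OSP mechanism implements DA on this subdomain. The outcome is not constant, so there is a first node at which two types give different answers. There some live applicant $i$ acts, and all profiles of the subdomain are still possible. By the claim, two types beginning with the same position must give the same answer.

Now take distinct $x,y\in A_i$, a type $t$ beginning $x,y$, and a type $t'$ beginning with $y$. Consider a profile in which $t$ misses $x$. If $t$ receives $y$ there, then $t'$, which may miss $y$, might gain by answering as $t$ does. If $t$ receives something worse than $y$, then $t$ might gain by answering as $t'$ does, since $t'$ may receive $y$. Either way, OSP forces $t$ and $t'$ to give the same answer. So all types of $i$ give the same answer, a contradiction.
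\end{proof}

\section{Proof of Theorems~\ref{thm:local}, \ref{thm:sharp} and~\ref{thm:full}}\label{sec:proofs}

\subsection{The four patterns}

\begin{lemma}\label{lem:patterns}
A market containing a pattern of Figure~\ref{fig:patterns} has a deadlock with $|D|\le4Q$. If $\sum_xq_x\ge n$, it also has one with $D=N$.
\end{lemma}

\begin{proof}
Pin the fillers at their positions. Let $A_i$ consist of the rows in which the named applicant $i$ appears second or third. Inspection shows that nobody is blocked. The floaters are exposed as follows.

In $\Pat1$, the floater is $b$. If she proposes to $x$, she displaces $c$, who displaces $a$ at $y$, who displaces $b$ at $x$. The case of $y$ is symmetric.

In $\Pat2$, the floaters are $b$ and $c$. If both propose to $x$, then $c$ is rejected and displaces $a$ at $z$, who displaces $b$ at $x$. The same works for $y$.

In $\Pat3$, if $a$ and $c$ propose to $y$, then $a$ is rejected and can displace $b$ at $x$. Cyclic symmetry gives the other four exposures.

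In $\Pat4$, the floaters are $c$ and $d$. If $c$ proposes to $u$, she displaces $b$. Then $b$ can displace $d$ at $w$ or at $x$. Alternatively $b$ can displace $a$ at $v$, who displaces $c$ at $u$. Finally, $d$ can displace $c$ at $w$.

Each pattern uses at most $4Q$ applicants, and at least as many applicants as its positions have seats. So if $\sum_xq_x\ge n$, the remaining applicants can be pinned at the remaining positions within capacity.
\end{proof}

\begin{lemma}\label{lem:two}
If a deadlock has exactly two active positions, the market contains $\Pat1$.
\end{lemma}

\begin{proof}
Call the positions $x$ and $y$. Lemma~\ref{lem:key}(b) gives a set $V_x$ of $r_x$ live applicants above $b_x$ at $x$, who must be pinned at $y$. Define $V_y$ symmetrically. At most $r_y$ live applicants are pinned at $y$, so $r_x\le r_y$. By symmetry $r_x=r_y$.

A floater $b$ has $A_b=\{x,y\}$. She is not blocked at $y$, so she is above some $a\in V_x$ there. Likewise she is above some $c\in V_y$ at $x$. This is $\Pat1$, with fillers $K_x\cup V_x-a$ and $K_y\cup V_y-c$.
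\end{proof}

\subsection{Banded priorities}

\begin{lemma}\label{lem:triples}
Consider at least three priority orders on a set $P$ in which, ignoring fillers, none of $\Pat1,\Pat2,\Pat3$ occurs. Then they are banded. The enumeration can be taken to be the majority order of any three of them.
\end{lemma}

\begin{proof}
The orders on three applicants form the hexagon $abc,\ bac,\ bca,\ cba,\ cab,\ acb$. Excluding $\Pat1$ excludes opposite vertices, and excluding $\Pat3$ excludes three alternate vertices. So the orders that occur lie among three consecutive vertices. If both end vertices occur, then each occurs exactly once, because $\Pat2$ is excluded.

Fix three of the orders. On every triple of applicants, their majority relation is therefore an order, and every given order equals it or is adjacent to it. If both of its neighbors occur, each occurs once. Hence the majority relation is transitive on $P$, and it satisfies (i) and (ii).
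\end{proof}

\begin{lemma}\label{lem:banded}
Suppose the priorities restricted to the live applicants of a deadlock are banded, with enumeration $d_1,d_2,\dots$. Then at least four applicants are live, and there are four distinct positions $v,u,w,x$ with
\[
X_1=A_{d_1}=\{v\},\quad X_2=A_{d_2}=\{u\},\quad X_3=\{w\},\quad x\in A_{d_4},\quad r_v=r_u=r_w=1 .
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:key}(a) repeatedly. Let $v\in A_{d_1}$. The only live applicant who can be above $d_1$ is $d_2$, so $v\in X_1$ and $r_v=1$. At positions in $X_1$, applicant $d_2$ is the highest live applicant, so $A_{d_2}\cap X_1=\emptyset$. Thus $d_1$ stays at her first choice until $d_2$ has been rejected by hers.

Let $u\in A_{d_2}$. When $u$ rejects $d_2$ from her first choice, the only live applicant above her that it can hold is $d_3$. So $u\in X_2$ and $r_u=1$. By (ii), $X_1$ and $X_2$ are singletons, so $d_1$ is pinned at $v$ and $d_2$ at $u$.

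Applicant $d_3$ would be blocked at $v$. If she were pinned at $u$, then $d_2$ would be blocked. So there is $w\in A_{d_3}\setminus\{u,v\}$. If $d_3$ lists $w$ first, neither $d_1$ nor $d_2$ moves until $w$ rejects $d_3$. Hence $d_4$ exists, $X_3=\{w\}$, and $r_w=1$.

Finally, $d_4$ would be blocked at $u$ and at $v$. If she were pinned at $w$, then $d_3$ would be blocked. So her set contains a fourth position $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take four positions $v,u,w,x$ of capacity $Q$. All rank the same $4Q-4$ applicants first, in a common order. These are followed by $a,b,c,d$, except that $v$ swaps $a,b$, position $u$ swaps $b,c$, and $w$ swaps $c,d$. The market contains $\Pat4$, so it has a deadlock.

The priorities are banded. By Lemma~\ref{lem:banded}, in any deadlock the live applicants are $a,b,c,d$, we have $r_v=r_u=r_w=1$, and $d$ is exposed at $x$. From the first round on, $u$ and $v$ each hold a live applicant. So when $x$ rejects $d$, it holds at most one live applicant, and $r_x=1$. Hence $|D|\ge4(Q-1)+4$.
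\end{proof}

\subsection{The bottom of the priority orders}

Let $\kappa$ be the largest value of $\sum_{x\in X}(q_x-1)$ over sets $X$ of three positions.

\begin{lemma}\label{lem:bottom}
Suppose $m\ge3$, $n\ge\kappa+4$, and the market contains none of $\Pat1,\Pat2,\Pat3$. Then one of the following holds.
\begin{enumerate}
\item[$(\alpha)$] Some set $L$ of one or two applicants is below all other applicants at every position.
\item[$(\beta)$] Case $(\alpha)$ fails, and there are applicants $s_0,s_1$ and a position $u$ such that the order of $u$ ends with $s_0,s_1$ and every other order ends with $s_0$.
\end{enumerate}
If $n\ge\kappa+5$, then in case $(\beta)$ the order of some $v\ne u$ ends with $s_1,s_2,s_0$ for some applicant $s_2$, and all orders other than those of $u$ and $v$ end with $s_1,s_0$.
\end{lemma}

\begin{proof}
First fix three positions. Let each of them in turn take as fillers its $q_x-1$ highest applicants not yet taken. Let $P$ be the set of remaining applicants. Each position ranks its own fillers above all of $P$. By Lemma~\ref{lem:triples}, the three orders are banded on $P$, with majority order $p_1,\dots,p_k$. Here $k\ge n-\kappa\ge4$.

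We claim that every filler $f$ is above $p_j$ at all three positions whenever $j\ge4$. Say $f$ is a filler of $y$, and let $g\in\{p_1,p_2\}$ be the highest member of $P$ at $y$. Make $g$ a filler of $y$ in place of $f$, and put $P'=P-g+f$. At each of the three positions, the only member of $P'$ who can be above one of that position's fillers is $f$. A pattern needs fillers only above the second applicant in each row, so Lemma~\ref{lem:triples} applies to $P'$ as well. Since $f$ is highest in $P'$ at $y$, she is first or second in the majority order on $P'$. Then $p_j$ is at least fourth in that order, and (i) proves the claim.

Each $X_i$ contains at most one of the three positions, because we use the majority order. So all three orders end with $p_k$, except that one may end with $p_k,p_{k-1}$. If $k\ge5$, the orders ending with $p_k$ end with $p_{k-1},p_k$, except that one may end with $p_{k-1},p_{k-2},p_k$.

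Now consider all positions. If the same applicant is last everywhere, $(\alpha)$ holds. Otherwise, by the previous paragraph, exactly two applicants occur in last place. Moreover, if two positions have the same last applicant and a third has the other one, then the third order ends with these two applicants.

If each of the two is last at two or more positions, it follows that $(\alpha)$ holds. Otherwise one of them, $s_1$, is last at a single position $u$. This gives $(\beta)$ unless $(\alpha)$ holds. For the final statement, apply the three-position result to $u$ and any two other positions. At most one order other than that of $u$ fails to end with $s_1,s_0$, and it has the stated form. One does fail, since $(\alpha)$ fails.
\end{proof}

\begin{lemma}\label{lem:alpha}
In case $(\alpha)$, if there is a deadlock, there is one with $D\cap L=\emptyset$.
\end{lemma}

\begin{proof}
Members of $L$ never cause the rejection of an applicant outside $L$. So deleting $L$ preserves all other exposures. Some applicant outside $L$ is live by Lemma~\ref{lem:key}(c), so a floater remains by~\eqref{eq:floater}.
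\end{proof}

\begin{lemma}\label{lem:substitute}
In case $(\beta)$, run DA without $s_0$ and then let her enter. She causes the rejection of another applicant only if she displaces $s_1$ at $u$. If an applicant who is not currently held anywhere displaces $s_1$ in her place, then all the resulting rejections of applicants other than $s_0$ still occur.
\end{lemma}

\begin{proof}
The first statement holds because $s_0$ is above only $s_1$, and only at $u$. The two rejection chains coincide until the next proposal to $u$. In the original chain, that proposal displaces $s_0$. She is last at every other position, so nobody else is rejected afterwards.
\end{proof}

\subsection{Removing the lowest applicant}

\begin{lemma}\label{lem:remove}
Suppose $m\ge4$, the market contains none of the four patterns, and $\sum_{x\in X}(q_x-1)\le n-5$ for every set $X$ of four positions. In case $(\beta)$, if there is a deadlock, there is one with $s_0\notin D$.
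\end{lemma}

\begin{proof}
Take $u,v,s_0,s_1,s_2$ from Lemma~\ref{lem:bottom}. We first show that every position $z\ne u,v$ has an order ending with $s_2,s_1,s_0$. If not, let $a\ne s_2$ be the applicant just above $s_1$ at $z$, and let $x$ be any fourth position. Then
\[
s_2\succ_za,\qquad a\succ_vs_1\succ_vs_2,\qquad s_2\succ_us_0\succ_us_1,\qquad s_2\succ_xs_0 .
\]
Each of the other $n-4$ applicants can serve as a filler in each row. This is $\Pat4$, a contradiction.

Take a deadlock with $s_0\in D$. Put $D'=D-s_0$, with the same sets $A_i$, and put $M=D\setminus\{s_0,s_1,s_2\}$. The priorities on $s_2,s_1,s_0$ are banded, so by Lemma~\ref{lem:banded} some member of $M$ is live. Every configuration constructed below preserves the exposures of $M$. By~\eqref{eq:floater}, we therefore need only check that nobody is blocked and that the floaters are exposed.

\emph{Which exposures can be lost.} Let $s_0$ enter last in a scenario. She can displace only $s_1$, at $u$. Then $s_1$ can displace only $s_2$, at $v$. Then $s_2$ can displace only $s_0$, at $u$, after which $s_0$ displaces nobody. So all exposures of members of $D'$ survive in $D'$, except possibly those of $s_1$ at $u$ and of $s_2$ at $v$.

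Call a position \emph{quiet} if it rejects nobody in any scenario of $D'$. Let $\lambda_y$ be the number of first choices of $y$ in such a scenario. From the first round on, $y$ holds at least $\min(\lambda_y,q_y)$ applicants. So $x$ can reject someone only if
\begin{equation}\label{eq:overflow}
|D'|-\sum_{y\ne x}\min(\lambda_y,q_y)>q_x .
\end{equation}
Conversely, if~\eqref{eq:overflow} holds and everyone who does not list $x$ first lists it second, then $x$ rejects someone. Changing an applicant's first choice to $x$ preserves~\eqref{eq:overflow}.

Hence, if $x$ is not quiet and the lowest member of $D'$ at $x$ has $x$ in her set, she is exposed there in $D'$. So the exposure of $s_1$ at $u$ can be lost only if $u$ is quiet, and that of $s_2$ at $v$ only if $v$ is quiet.

\emph{Case 1: $u$ is quiet.} At every other position, $s_1$ and $s_2$ are below all of $M$. So they never displace a member of $M$ in a scenario of $D'$, and $M$ alone is a deadlock.

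\emph{Case 2: $u$ is not quiet.} Then $D'$ is a deadlock unless $v$ is quiet and $s_2$ is a floater with $v\in A_{s_2}$. Assume that this exception occurs.

In scenarios of $D'$, applicant $s_1$ has no effect on anyone else, since $v$ is quiet and she is lowest everywhere else. Take a scenario exposing $s_2$ at $v$ in the original deadlock, and let $\omega$ be that scenario without $s_0$. At the end of the run on $\omega$, position $u$ holds $s_1$, and $v$ is full and holds $s_2$. Since $v$ is quiet, at most $q_v-1$ members of $D'$ are pinned at $v$.

\emph{Case 2a: at most $q_v-2$ members of $D'$ are pinned at $v$.} Modify $D'$ by pinning $s_1$ at $v$. Nobody is blocked. The exposures of the other applicants in $D'$ survive, because they did not depend on $s_1$. Moreover, $s_2$ is now exposed at $v$: run $\omega$ without $s_1$, and then let $s_1$ displace her. This is a deadlock.

\emph{Case 2b: exactly $q_v-1$ members of $D'$ are pinned at $v$.} Whenever $s_2$ lists $v$ first, we have $\lambda_v\ge q_v$. Since~\eqref{eq:overflow} fails for $v$, every $y$ then has $\lambda_y\le q_y$, and no rejection occurs at all. It follows that $s_1$ lists $u$ first in $\omega$, so $u\in A_{s_1}$. It also follows that at most $q_u$ members of $D'-s_2$ have $u$ in their sets. Thus at most $q_u-1$ members of $M$ do.

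Delete $s_1$ from $D'$, and delete $v$ from $A_{s_2}$. The exposures in $D'$ of the remaining applicants survive, since they used neither $s_1$ nor a first choice of $v$ by $s_2$. If $s_2$ becomes pinned at a position other than $u$, she is lowest there and blocks nobody. If she becomes pinned at $u$, the count above shows that she blocks nobody. This is a deadlock.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take a deadlock with $|D|$ minimal, restrict the market to $D$, and suppose $n=|D|>4Q$. By Lemma~\ref{lem:patterns} the market contains no pattern. By Lemmas~\ref{lem:key}(c) and~\ref{lem:two}, $m\ge3$. Since $n\ge4(Q-1)+5$, Lemma~\ref{lem:bottom} applies. Lemma~\ref{lem:alpha} rules out case $(\alpha)$, and Lemma~\ref{lem:remove} rules out case $(\beta)$ with $m\ge4$.

It remains to treat case $(\beta)$ with $m=3$. Here $n-1>\sum_xq_x$. Consider a scenario in which $s_0$, entering last, displaces $s_1$ at $u$. Just before she enters, some other applicant $j\ne s_1$ is unmatched. This $j$ has not listed $u$, because she is above $s_1$ there. Append $u$ to her list and delete $s_0$. By Lemma~\ref{lem:substitute}, all rejections of other applicants still occur.

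So all exposures of members of $D-s_0$ survive in $D-s_0$. Every scenario of $D-s_0$ has a rejection, so a floater remains. This contradicts minimality.
\end{proof}

\subsection{Complete lists}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
We use induction on $n$. By Lemma~\ref{lem:patterns}, we may assume that there is no pattern. If the given deadlock omits some $j$, then by induction we may assume $D=N-j$. If some position $x$ has at most $q_x-2$ pinned applicants, pin $j$ there and we are done. So assume every $x$ has at least $q_x-1$ pinned applicants, and put
\[
\tau=|D|-\sum_x(q_x-1).
\]
From the first round on, every $y$ holds at least $q_y-1$ applicants. When an active $x$ rejects $b_x$, two positions are full and $b_x$ is held by neither, so $\tau\ge3$. Hence $n\ge\kappa+4$. Also $n\le\sum_xq_x$ gives $m\ge\tau+1\ge4$. So Lemma~\ref{lem:bottom} applies. In case $(\beta)$, put $L=\{s_0\}$.

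It suffices to find a deadlock that avoids $L$. Indeed, induction then gives one whose applicant set is exactly $N\setminus L$. It has a floater, so the number of seats exceeds the number of pinned applicants by at least $|L|+1$. Pin the members of $L$ to spare seats. In case $(\beta)$, use $u$ only if it has two spare seats. Nobody becomes blocked, so this is the required deadlock.

Lemma~\ref{lem:alpha} finds a deadlock avoiding $L$ in case $(\alpha)$. Lemma~\ref{lem:remove} does so in case $(\beta)$ when $\tau\ge4$. We are left with case $(\beta)$, $\tau=3$ and $s_0\in D$.

Suppose first that $s_0$ is pinned at a position $x$ with exactly $q_x-1$ pinned applicants. If $x\ne u$, then $s_0$ is last there, so pinning $j$ at $x$ blocks nobody and we are done. If $x=u$, replace $s_0$ by $j$, pinned at $u$. By Lemma~\ref{lem:substitute}, this is a deadlock avoiding $s_0$.

Otherwise, $D-s_0$ still has at least $q_x-1$ applicants pinned at each $x$, and has only two applicants beyond these. We derive a contradiction. Let $s_0$ enter last in each scenario. Before she enters, at most two positions are full. There is also at most one rejection before she enters, because a position that overflows uses both extra applicants and leaves a free seat everywhere else.

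There is a floater $e\ne s_0$. For if $s_0$ were the only floater, take $x\ne u$ in her set. She is last at $x$ and not blocked, so no rejection occurs when she lists $x$ first. Then she would not be exposed at $x$.

Let $x\in A_e$ with $(e,x)\ne(s_1,u)$. Then $e$, and hence $b_x$, is above $s_0$ at $x$. Consider a scenario exposing $b_x$ at $x$. By Lemma~\ref{lem:key}(b), this rejection requires an earlier one, so it happens after $s_0$ enters and displaces $s_1$ at $u$. Then $s_1$ can displace someone only at the one other full position, and that applicant can displace only $s_0$ at $u$. Therefore $x\ne u$, and $s_1$ displaces $b_x$ at $x$. In particular $s_1\succ_xe\succ_xs_0$, and so $e\ne s_1$.

Before $s_0$ entered, $u$ rejected nobody, since it still held $s_1$. The only other full position was $x$. So $s_1$ is the only applicant held by $x$ who did not list it first, and $r_x=1$ by Lemma~\ref{lem:key}(b).

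Apply this to two positions $x,y\in A_e$. Both rank $s_1\succ e\succ s_0$, while $s_0\succ_us_1$. With fillers $K_x$, $K_y$ and any $q_u-1$ further applicants, this is $\Pat2$, a contradiction.
\end{proof}

\section{Explicit classifications and complexity}\label{sec:ext}

\subsection{Proof of Theorem~\ref{thm:explicit}}

Part (a) follows from Lemmas~\ref{lem:patterns}, \ref{lem:key}(c) and~\ref{lem:two}.

For (c), banded priorities remain banded on any subset of applicants. If there is a deadlock, Lemma~\ref{lem:banded} gives $m\ge4$ and live applicants $d_1,\dots,d_4$ whose consecutive pairs are swapped by three distinct positions. These four applicants are consecutive in the full enumeration, so the priorities are not alternating.

For (b), a market containing a pattern is not OSP. Suppose there is no pattern. If $m\le2$, use (a), or Lemma~\ref{lem:key}(c) when $m=1$. If $m\ge3$, the priorities are banded by Lemma~\ref{lem:triples}. If $m\ge4$, they are alternating: distinct singletons $X_i=\{v\}$, $X_{i+1}=\{u\}$, $X_{i+2}=\{w\}$ and any fourth position would give $\Pat4$ on $p_i,\dots,p_{i+3}$. Now apply (c).

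For (d), suppose there is a deadlock. For active $x$, let $\Gamma_x$ be the set of applicants above $b_x$ at $x$. Among the active positions that minimize $|\Gamma_x|$, choose $x$ and a run of a scenario in which $x$ rejects $b_x$ as early as possible. At that moment, $x$ holds a live applicant $a\in\Gamma_x$ who was rejected earlier by her first choice $y\ne x$.

Suppose everyone above $a$ at $y$ lies in $\Gamma_x+b_x$. Then $\Gamma_y\subseteq\Gamma_x+b_x-a$. Minimality forces $|\Gamma_y|=|\Gamma_x|$ and $a=b_y$, which contradicts the choice of the earliest rejection. So some applicant $c$ satisfies $a\succ_xb_x\succ_xc\succ_ya$. The applicants other than $a$ held by $x$, and $q_y-1$ applicants other than $c$ held by $y$, complete an Ergin cycle. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}

A deadlock, with one exposing scenario for each floater and each position in her set, can be verified in polynomial time. So the problem is in coNP.

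We reduce from Exact Cover by 3-Sets, which is NP-complete~\cite{GJ}. Given a set $W$ with $|W|=3k$ and a family $\mathcal F$ of three-element subsets, the problem asks whether $k$ members of $\mathcal F$ cover $W$. We build a market that has a deadlock exactly when they do.

\paragraph{The market.}
Put $t=4k$. A position $h$ of capacity $1$ ranks the applicants in the order
\[
a,\ b,\ I,\ W,\ G,\qquad\text{where }|I|=t\text{ and }|G|=5t+18,
\]
with any fixed order inside each block. Every other position is a \emph{leaf}, with capacity $q=n-t-3=23k+17$. Note that $|W\cup G|=q+1$ and $n\le2q$.

For $Y\subseteq N$, the leaf $y_Y$ ranks $N\setminus Y$ first and $Y$ last, each in the order of $h$. Let $g',g''$ be the last two members of $G$. The leaves are
\[
y_0=y_{\{a,b\}},\qquad y_g=y_{\{g\}}\ \ (g\in G),\qquad y^Z=y_{Z+g'+g''}\ \ (Z\in\mathcal F).
\]
Let $G^-$ be the last $t+3$ members of $G$. A leaf can reject only its lowest $t+3$ applicants, so $y_Y$ can reject only members of $Y\cup G^-$.

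\paragraph{A cover gives a deadlock.}
Pin $a$ at $y_0$. For each $Z$ in the cover, pin four members of $I$ at $y^Z$, and put $A_e=\{h,y^Z\}$ for $e\in Z$. Put $A_b=\{h,y_0\}$, and $A_g=\{h,y_g\}$ for $g\in G$. Nobody is blocked. The floaters are exposed as follows.
\begin{itemize}
\item If $b$ lists $h$ first and all of $W\cup G$ list $h,y_0$, then $h$ rejects all of $W\cup G$. They displace $a$ at $y_0$, and she can then displace $b$ at $h$.
\item If instead $b$ lists $y_0$ first, then $q$ members of $W\cup G$ arrive at $y_0$ and displace her.
\item Let $i\in W\cup G$ list her leaf first and let $b$ list $h$ first. Let the other $q$ members of $W\cup G$ list $h$ and then $i$'s leaf. If $i\in G$, all $q$ of them are above her. If $i\in W$, at most four are below her, and the four pinned members of $I$ are above her. Either way she is rejected.
\end{itemize}

\paragraph{A deadlock gives a cover.}
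The market does not contain $\Pat1$. Two leaves would need $2q+1>n$ applicants, and no leaf reverses three applicants relative to $h$. By Lemma~\ref{lem:two}, at least three positions are active, and so at least two leaves are.

Since $n\le2q$, at most one leaf makes rejections in any run. By Lemma~\ref{lem:key}(b), when an active leaf $y$ rejects $b_y$, its $q-|K_y|$ live holders were all rejected by their first choice $h$. In particular they lie in $R_h$.

Put $O=N\setminus R_h$. The sets $K_y$ are disjoint subsets of $O$, so some active leaf has $|K_y|\le|O|/2$. Then $q\le|O|/2+n-|O|$, which gives $|O|\le2t+6$. In particular, the lowest member of $R_h$ at $h$ lies in $G$.

Since $q_h=1$ and nobody is blocked, every other member of $R_h$ is a floater, and so is exposed at a leaf. No leaf can reject a member of $I$, and $h$ cannot reject $a$. Hence $I+a\subseteq O$.

Suppose $i\in R_h-b_h$ is exposed at $y=y_Y$, and no member of $Y\cup G^-$ is above $b_h$ at $h$. Let $p$ be the number of members of $R_h-b_h$ below $i$ at $y$. Consider a run in which $y$ rejects $b_y$. In this run $h$ does not reject $b_h$, since that would require a leaf, necessarily $y$, to reject someone above $b_h$ at $h$. So the live holders of $y$ lie in $R_h$ and exclude $b_h$, $i$, and the $p$ applicants below $i$. Therefore
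\begin{equation}\label{eq:cost}
|K_y|\ \ge\ q-(|R_h|-2-p)\ =\ |O|-t-1+p .
\end{equation}

Consider the applicants $g\in(G\setminus G^-)\cap R_h$ who are neither highest nor lowest in $R_h$. There are at least $|G|-(t+3)-|O|-2>|O|$ of them. Each is exposed at $y_g$, the only leaf that can reject her, and~\eqref{eq:cost} applies. If $|O|>t+1$, all these sets $K_{y_g}$ would be nonempty, which is impossible. So $O=I+a$ and $b_h=b$. By Lemma~\ref{lem:key}(b), $a$ is live, and hence $\sum_y|K_y|\le t$.

Every $e\in W$ is now exposed at some $y^Z$ with $e\in Z$. Call $Z$ \emph{used} if $j_Z\ge1$ of its elements are exposed at $y^Z$. The highest of these has $j_Z-1$ others below her, as well as $g'$ and $g''$. So~\eqref{eq:cost} gives $|K_{y^Z}|\ge j_Z+1$. Summing over used sets,
\[
4k=t\ \ge\ \sum_{Z\text{ used}}(j_Z+1)\ \ge\ 3k+\#\{Z\text{ used}\}.
\]
Thus at most $k$ sets are used, and they cover $W$. This proves coNP-completeness.

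Finally, take any instance that has a cover. Its market is not OSP. The argument above shows that in every deadlock, $h$ and at least $k$ leaves are active. So every restriction to at most $k$ positions is OSP. \qed

\end{document}
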